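\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{The initial ideal of generic forms \\ and the Moreno-Soc\'{\i}as Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be generated by $r$ generic forms in $n$ variables over an infinite field of any characteristic. The degrees are arbitrary, and $d$ is the least of them. We determine the degree reverse lexicographic initial ideal of $I$, by an explicit counting rule, in all degrees up to $2d-6\min\{n-1,\lceil\log_2 r\rceil\}$. The conjectures of Moreno-Soc\'{\i}as and Pardue follow in these degrees. As a consequence, the Moreno-Soc\'{\i}as Conjecture holds in full when at least $\binom{7n-7}{n-1}$ of the forms have degree $d$, and also when at least $2^n$ of them do and $d\ge 11(n-1)^2$.
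\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an infinite field and $R=K[x_1,\dots,x_n]$. We study the leading monomials of ideals generated by forms that are as general as possible, in the following sense of Fr\"oberg \cite{F}.

\begin{Definition}
An ideal $I=(f_1,\dots,f_r)$ is \emph{generic of type} $(n;d_1,\dots,d_r)$ if $f_\ell$ is a form of degree $d_\ell\ge1$ and the coefficients of $f_1,\dots,f_r$ are algebraically independent over the prime field of $K$.
\end{Definition}

Our results come from the non-vanishing of minors, so they also hold on a nonempty Zariski open set of sequences over $K$. Write $\lceil\,\cdot\,\rceil$ for the truncation of a power series before its first non-positive coefficient.

\begin{Conjecture}[Fr\"oberg \cite{F}]\label{Fr}
If $I$ is generic of type $(n;d_1,\dots,d_r)$, then $R/I$ has Hilbert series $\left\lceil \prod_{\ell}(1-z^{d_\ell})/(1-z)^n\right\rceil$.
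\end{Conjecture}

This is known for $r\le n$, for $n\le3$ \cite{F,An}, and for $r=n+1$ in characteristic zero \cite{St}. For forms of one degree $d$, Hochster and Laksov \cite{HL} proved it in degree $d+1$. Aubry \cite{Au} and Nenashev \cite{N} gave criteria for higher degrees. Boij, Dannetun and Lundqvist \cite{BDL} recently proved it in degree $d+2$ for $d>2$, and up to degree $2d-1$ when $n$ is large in terms of $d$.

A finer problem is to find the initial ideal $\initial(I)$ for the degree reverse lexicographic order with $x_1>\dots>x_n$. This is the only order used for initial ideals in this paper.

\begin{Conjecture}[Moreno-Soc\'{\i}as \cite{MS1,MS}]\label{MS}
Let $I$ be generic and let $\mu$ be a minimal generator of $\initial(I)$. Then $\initial(I)$ contains every monomial $\mu'>\mu$ with $\deg\mu'=\deg\mu$.
\end{Conjecture}

Pardue \cite{P} considered the weaker statement in which $r=n$ and $\mu'$ involves only variables preceding the last variable of $\mu$. He showed that this statement, taken over all types, is equivalent to Conjecture \ref{Fr}.

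Much less is known about initial ideals than about Hilbert functions. Conjecture \ref{MS} holds for $n=2$ \cite{AJL,MS} and, in characteristic zero, for complete intersections with $n=3,4$ \cite{C,HW}. In more variables, Cho and Park \cite{CP} and Capaverde and Gao \cite{CG} proved it for complete intersections whose degrees grow quickly. Trung \cite{T} proved Pardue's statement under a weaker growth condition, in which each degree is roughly at least half the sum of the previous ones. Related initial ideals are studied in \cite{BDuL}, and Kudo and Yokoyama \cite{KY} give a criterion for checking a single type by computer.

We impose no growth condition. Fix a type and, for a monomial $\nu$, put
$$w(\nu)=\#\{\ell : x_1^{d_\ell}\text{ divides }\nu\}.$$
This is the number of monomial multiples of the generators whose leading monomial is $\nu$. Call a monomial $\mu$ \emph{admissible} if
\begin{equation}\label{rule}
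\sum_{\mu\le\nu\le\mu'}\bigl(1-w(\nu)\bigr)>0\qquad\text{for every $\mu'\ge\mu$ with $\deg\mu'=\deg\mu$.}
\end{equation}
The following is proved in Theorem \ref{low}.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $I$ be generic of type $(n;d_1,\dots,d_r)$, in any characteristic. Put $d=\min d_\ell$ and
$$D_0=2d-6\min\{n-1,\lceil\log_2r\rceil\}.$$
A monomial of degree at most $D_0$ lies outside $\initial(I)$ if and only if it is admissible. Conjecture \ref{MS} holds for every minimal generator of degree at most $D_0$.}
\medskip

Theorem \ref{full} then settles the whole conjecture for families in every number of variables.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $I$ be generic of type $(n;d_1,\dots,d_r)$ with $n\ge2$, in any characteristic, and let $r_0$ of the forms have the least degree $d$. Conjecture \ref{MS} holds for $I$ if $r_0\ge\binom{7n-7}{n-1}$, or if $r_0\ge2^n$ and $d\ge11(n-1)^2$.}
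\medskip

So for forms of equal degree, only finitely many values of $r$ remain for each $n$. We do not prove the conjectures in general. Theorem 1 says nothing when $D_0<d$, and the method stops before the first Koszul relation; see Remark \ref{limit}.

The proof is a dimension count on an incidence variety, an approach that goes back to \cite{HL} and is also used in \cite{Au,BDL}. Those papers count syzygies, whereas we count linear functionals vanishing on $I$. To bound a family of functionals we multiply two forms that annihilate two of its members. This is a Gr\"obner version of the description of tangent spaces by the square of the apolar ideal \cite{IK}, and a similar device appears in Sakata's algorithm \cite{Sa}. Two further ingredients let us pass from Hilbert functions to initial ideals. The reverse lexicographic order allows the power of $x_n$ to be shared by the two factors. A strict form of Macaulay's growth inequality then controls a segment of monomials that ends among those with a given power of $x_n$. Our comparison of different powers of $x_n$ is in the spirit of Harper's product theorem \cite{H}.

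\section{Preliminaries}

Let $M_j$ be the set of monomials of degree $j$ in $R$, empty for $j<0$. The \emph{density} of $X\subseteq M_j$ is $|X|/|M_j|$. An \emph{order ideal} is a set $B$ of monomials closed under taking divisors, and $B_j=B\cap M_j$. The monomials outside the initial ideal of an ideal are its \emph{standard monomials}.

When $n\ge2$ we put $m=n-1$ and $S=K[x_1,\dots,x_m]$. A prime marks the analogue for $S$ of an object defined for $R$. We write $s_j=|M'_j|$. Among monomials of one degree, a higher power of $x_n$ makes a monomial smaller. Hence, for a form $p$,
\begin{equation}\label{revlex}
x_n^i\mid\initial(p)\ \Longrightarrow\ x_n^i\mid p .
\end{equation}

For $\lambda>0$ and $x\in[0,1]$ set
$$\Phi_\lambda(x)=\frac{\lambda x}{1-x+\lambda x}.$$
This map multiplies the ratio $x/(1-x)$ by $\lambda$. It is nondecreasing in $x$ and in $\lambda$, and it satisfies $\Phi_\lambda\circ\Phi_{\lambda'}=\Phi_{\lambda\lambda'}$ and $1-\Phi_\lambda(x)=\Phi_{1/\lambda}(1-x)$.

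We use Macaulay's theorem \cite{M} in the following form: among the subsets of $M_j$ of a given size, the lexicographic segment has the fewest multiples in $M_{j+1}$.

\begin{Lemma}\label{odds}
Let $B$ be an order ideal and let $\beta_j$ be the density of $B_j$. Then $\beta_j\ge\Phi_{j'/j}(\beta_{j'})$ for $1\le j\le j'$, and $\beta_0\ge\Phi_\lambda(\beta_{j'})$ for all $\lambda$ and $j'$. In particular, $\beta_j$ is nonincreasing.
\end{Lemma}

\begin{proof}
The claim on $\beta_0$ is clear, since $\beta_0=1$ unless $B$ is empty. Fix $j\ge1$ and write $\Phi=\Phi_{(j+1)/j}$, so that $\Phi(x)=(j+1)x/(j+x)$. Passing to complements, it suffices to prove the following: if $L\subseteq M_j$ has density $\alpha$, then its set $L^+$ of multiples in $M_{j+1}$ has density at least $\Phi(\alpha)$.

We use induction on $n$, the case $n=1$ being trivial. By Macaulay's theorem we may take $L$ to be a nonempty lexicographic segment. Let $y$ be the largest variable. For $0\le b\le j$, let $p_j(b)$ be the density of $y^bM_{j-b}$. Then
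$$j\Bigl(\frac1{p_j(b)}-1\Bigr)=j\Bigl(\prod_{t=0}^{b-1}\Bigl(1+\frac{n-1}{j-t}\Bigr)-1\Bigr).$$
After expanding the product, every term is nonincreasing in $j$. Therefore
\begin{equation}\label{ends}
p_{j+1}(b)\ge\Phi(p_j(b)).
\end{equation}

Write $L=y^{b+1}M_{j-b-1}\sqcup y^b\tilde L$, where $0\le b<j$ and $\tilde L$ consists of monomials of degree $j-b$ in the other variables. Let $u$ and $u^+$ be the densities of $\tilde L$ and $\tilde L^+$, computed in those variables. Put $p=p_j(b+1)$ and $q=p_j(b)$, so that $\alpha=(1-u)p+uq$. A direct computation gives
$$\Phi(\alpha)=(1-v)\Phi(p)+v\Phi(q),\qquad v=\Phi_{(j+q)/(j+p)}(u).$$
Since $\frac{j+q}{j+p}\le\frac{j-b+1}{j-b}$, induction gives $u^+\ge v$. The set $L^+$ contains $y^{b+1}M_{j-b}\sqcup y^b\tilde L^+$. By \eqref{ends}, its density is at least $(1-u^+)\Phi(p)+u^+\Phi(q)\ge\Phi(\alpha)$.
\end{proof}

A \emph{segment} of $M_D$ is a subset, possibly empty, that contains with each monomial all larger monomials of degree $D$. The segment with least element $\mu$ is $U_\mu$. For a segment $U$ define
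$$\chi(U)=\sum_{\nu\in U}(1-w(\nu)),\qquad h(U)=\max\{\chi(V): V\subseteq U\text{ a segment}\}.$$
Thus $\mu$ is admissible exactly when $\chi(U_\mu)>\chi(V)$ for all segments $V\subsetneq U_\mu$. Adding one monomial to a segment raises $\chi$ by at most one. So $h(U)$ is the number of admissible monomials in $U$. Note also that $\chi(M_D)=|M_D|-\sum_\ell|M_{D-d_\ell}|$.

\begin{Lemma}\label{total}
We have $h(M_D)=\max\{0,\chi(M_D)\}$.
\end{Lemma}

\begin{proof}
Let $U$ be a segment and $d_\ell\le D$. The set $\{\nu\in M_{D-d_\ell}:x_1^{d_\ell}\nu\in U\}$ contains every divisor of degree $D-d_\ell$ of an element of $U$. By Lemma \ref{odds}, its density is at least that of $U$. Hence $\chi(U)\le\chi(M_D)\,|U|/|M_D|$.
\end{proof}

\begin{Proposition}\label{structure}
The admissible monomials have the following properties.
\begin{enumerate}
\item For $n\ge2$, a monomial of $S$ is admissible in $R$ if and only if it is admissible in $S$.
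\item For $n\ge2$ and $\nu\in M_{D-1}$, the monomial $x_n\nu$ is admissible if and only if $\nu$ is admissible and $\chi(U_\nu)>-\chi'(M'_D)$.
\item If $\mu$ is not admissible but all its proper divisors are, then no monomial $\mu'>\mu$ of the same degree is admissible.
\end{enumerate}
\end{Proposition}

\begin{proof}
Part (1) holds because $M'_D$ is a segment of $M_D$.

For (2), the segments of $M_D$ containing $M'_D$ are the sets $M'_D\cup x_nV$ with $V$ a segment of $M_{D-1}$. On such a set $\chi$ has the value $\chi'(M'_D)+\chi(V)$. By Lemma \ref{total}, the maximum of $\chi$ on segments inside $M'_D$ is $\max\{0,\chi'(M'_D)\}$. This gives (2).

For (3) we use induction on $n$; the case $n=1$ is vacuous. By (1) we may assume $\mu=x_n\nu$. Put $D=\deg\mu$. Since $\nu$ is admissible, (2) gives $0<\chi(U_\nu)\le-\chi'(M'_D)$. By Lemma \ref{total}, no monomial of $M'_D$ is admissible. If $\nu'>\nu$ has degree $D-1$, then $\chi(U_{\nu'})<\chi(U_\nu)$, so $x_n\nu'$ is not admissible by (2).
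\end{proof}

\begin{Example}
Take the degrees $2,3,3,4$, and list the quartic monomials in $x_1,x_2,x_3$ in decreasing order. The values of $w$ are
$$4,3,1,0,0;\quad 3,1,0,0;\quad 1,0,0;\quad 0,0;\quad 0.$$
The partial sums of $1-w$ first become positive at the fourteenth monomial. The admissible ones are $x_2x_3^3$ and $x_3^4$. This small case is outside the range of Theorem 1, but it agrees with the standard monomials listed in \cite[Example 2.4]{T}.
\end{Example}

\section{Main results}

This section proves the following theorem.

\begin{Theorem}\label{count}
Let $I$ be generic of type $(n;d_1,\dots,d_r)$, and suppose that $D\le2d_\ell-6(n-1)$ for all $\ell$. Then every segment $U\subseteq M_D$ contains exactly $h(U)$ standard monomials of $I$. Equivalently, the standard monomials of degree $D$ are the admissible ones.
\end{Theorem}

We may assume that $K$ is algebraically closed. For a linear functional $\phi$ on $R_D$, let $\Ann\phi$ be the homogeneous ideal whose forms of degree $j$ are those $p$ with $\phi(pR_{D-j})=0$. Let $B(\phi)$ be its set of standard monomials. The number $|B(\phi)_j|$ is the rank of the pairing $R_j\times R_{D-j}\to K$ given by $\phi$, so
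\begin{equation}\label{symm}
|B(\phi)_j|=|B(\phi)_{D-j}|.
\end{equation}
For a segment $U\subseteq M_D$ and an order ideal $B$, set
$$Y(U,B)=\{\phi:\ \phi(\mu)=0\text{ for all }\mu\in M_D\setminus U,\ \ B(\phi)=B\}.$$
This set is defined by rank conditions, so it is constructible. The theorem rests on the following estimate.

\begin{Proposition}\label{dimension}
Suppose that $D\le2d_\ell-6(n-1)$ for all $\ell$. If $Y(U,B)$ is nonempty, then
$$\dim Y(U,B)\le h(U)+\sum_\ell|B_{D-d_\ell}|.$$
\end{Proposition}

We prepare its proof with three lemmas and one inequality. Let $n\ge2$ and let $B$ be a nonempty order ideal. Put
$$\Omega_i=\{\nu\in S\text{ a monomial}:x_n^i\nu\in B\},\qquad \beta(i,j)=|\Omega_i\cap M'_j|/s_j .$$
The $\Omega_i$ form a decreasing chain of order ideals. By Lemma \ref{odds}, $\beta$ is nonincreasing in both variables.

Every monomial is uniquely $\mu=\nu^2\epsilon$ with $\epsilon$ squarefree, and we write $\nu=\lfloor\mu/2\rfloor$. For $0\le i\le D$, let $\gamma_i$ be the density of
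$$\{\mu\in M'_{D-i}:\lfloor\mu/2\rfloor\in\Omega_i\}.$$
Choose $\mu\in M'_{D-i}$ uniformly at random. Given $\epsilon$, the monomial $\lfloor\mu/2\rfloor$ is uniform in its degree. Hence
\begin{equation}\label{gamma}
\gamma_i=\EE\,\beta(i,j),\qquad\text{where } j=\deg\lfloor\mu/2\rfloor\ge (D-i-m)/2 .
\end{equation}

\begin{Lemma}\label{determined}
Let $B(\phi)=B(\psi)=B$, and let $\mu\in M'_{D-i}$ satisfy $\lfloor\mu/2\rfloor\notin\Omega_i$. If $\phi$ and $\psi$ agree on all monomials of degree $D$ smaller than $x_n^i\mu$, then they agree on $x_n^i\mu$.
\end{Lemma}

\begin{proof}
Write $\mu=\nu^2\epsilon$. Since $x_n^i\nu\notin B$, both $\Ann\phi$ and $\Ann\psi$ contain a form with leading monomial $x_n^i\nu$. By \eqref{revlex}, these forms can be written $x_n^ip$ and $x_n^iq$. The form $x_n^ipq\epsilon$ is a multiple of both, so $\phi$ and $\psi$ vanish on it. Its leading monomial is $x_n^i\mu$.
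\end{proof}

The next two lemmas compare the $\gamma_i$ with densities of $B$ in lower degree. We use a standard fact: if the ratio of two weight functions on the integers is nondecreasing, with the value $\infty$ allowed, then the first distribution is stochastically larger than the second. Since $s_{j+1}/s_j=(j+m)/(j+1)$ is nonincreasing, this gives:
\begin{itemize}
\item[$(*)$] For $e\le D$ and $b\le\min\{e,b'\}$ with $b'\le D$, the distribution with weights $s_{D-i}$ on $0\le i\le b'$ is stochastically larger than the one with weights $s_{e-i}$ on $0\le i\le b$.
\end{itemize}

\begin{Lemma}\label{long}
Let $D\ge2E+m$ and $0\le E\le a'\le D$. The average of $\gamma_0,\dots,\gamma_{a'}$ with weights $s_{D-i}$ is at most the density of $B_E$.
\end{Lemma}

\begin{proof}
Choose $x_n^i\mu$, with $\mu\in S$, uniformly among the monomials of degree $D$ with $i\le a'$. Put $j=\deg\lfloor\mu/2\rfloor$. Choose another monomial uniformly in $M_E$, let $i'$ be its exponent of $x_n$, and put $j'=E-i'$. By \eqref{gamma}, we must show that $\EE\beta(i,j)\le\EE\beta(i',j')$.

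Write $x_n^i\mu=\nu^2\epsilon$. Then $\deg\nu\ge(D-n)/2$, so $\deg\nu\ge E$ and $i+j\ge E$. For $0\le t\le a'$ and every $q$ we claim that
\begin{equation}\label{two}
\PP(i\le t)\le\PP(i'\le t),\qquad \PP(j\le q\mid i\le t)\le\PP(j'\le q\mid i'\le t).
\end{equation}
The first inequality is $(*)$. For the second, condition also on $\epsilon$. Then $\nu$ is uniform among the monomials of a fixed degree $E'\ge E$ whose exponent of $x_n$ is at most a fixed $t'\le t$. So $j$ has weights $s_j$ on $[E'-t',E']$, while $j'$ has the same weights on $[E-t,E]$. Both endpoints of the first interval are at least those of the second, which proves the claim.

By taking level sets of $\beta$, it suffices to show that $\PP((i,j)\in\mathcal D)\le\PP((i',j')\in\mathcal D)$ for every downward closed $\mathcal D\subseteq\mathbb N^2$. Split $\{q\in[0,E]:(E-q,q)\in\mathcal D\}$ into maximal intervals of integers. If $(i,j)\in\mathcal D$, then the nonempty interval $[\max\{0,E-i\},\min\{j,E\}]$ lies in one of them, say $[p,q]$.

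Put $t=E-p$ if $p>0$, and $t=a'$ if $p=0$. Lying in $[p,q]$ forces $i\le t$, and also $j\le q$ unless $q=E$. By \eqref{two}, this has probability at most $\PP(p\le j'\le q)$. Summing over the intervals finishes the proof.
\end{proof}

\begin{Lemma}\label{short}
Let $e\ge1$, $D\ge2e+6m$, $1\le a\le e+1$ and $a'\in\{a-1,a\}$. Let $i$ have weights $s_{D-i}$ on $[0,a']$, and let $i'$ have weights $s_{e-i'}$ on $[0,a-1]$. Then $i$ and $i'$ can be realized on one probability space so that
$$i'\le i\qquad\text{and}\qquad \lceil(D-i-m)/2\rceil\ge e-i'+m .$$
\end{Lemma}

\begin{proof}
Put $g=D-2e-3m+1\ge3m+1$. The second condition says that $i\le2i'+g$. Realize $i$ and $i'$ as nondecreasing functions of one uniform random variable. Then $i'\le i$ by $(*)$, and it remains to prove
$$\PP(i\ge x)\le\PP(i'\ge t)\qquad\text{for }t\ge1\text{ and }x=2t+g-1 .$$
We may assume $x\le a'$, which gives $t\le a$ and $2t\le e$. Let
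$$G_c(x)=\frac{|M_{c-x}|}{|M_c|}=\prod_{k=1}^m\Bigl(1-\frac{x}{c+k}\Bigr)\qquad(0\le x\le c+1).$$
Then
$$\PP(i\ge x)=\frac{G_D(x)-G_D(a'+1)}{1-G_D(a'+1)},\qquad \PP(i'\ge t)=\frac{G_e(t)-G_e(a)}{1-G_e(a)} .$$
For $v\le1$, the quotient $(v-u)/(1-u)$ is nondecreasing in $v$ and nonincreasing in $u$. So it suffices to show that $G_D(x)\le G_e(t)$ and $G_D(a'+1)\ge G_e(a)$.

We compare the factors. The inequality $x/(D+k)\ge t/(e+k)$ is equivalent to $(g-1)(e+k)\ge t(D-2e-k)$. It holds because $2t\le e$ and $D-2e-k\le2(g-1)$. The inequality $(a'+1)/(D+k)\le a/(e+k)$ holds because $a'+1\le2a$ and $D+k\ge2(e+k)$.
\end{proof}

Now fix $1\le a\le D$. For $0\le e\le D$ define
$$N_e=\sum_{i<a}s_{e-i},\qquad A_e=\frac{s_{e-a}}{N_e},\qquad b_e=\frac1{N_e}\sum_{i<a}|\Omega_i\cap M'_{e-i}|,$$
and put
$$\gamma=\frac1{N_D}\sum_{i<a}s_{D-i}\gamma_i .$$
Since $s_j$ is nondecreasing and $s_{j+1}/s_j$ is nonincreasing, we have $A_e\le A_D\le1/a$. In the next inequality, the parameter $\theta$ accounts for a segment that contains only some of the monomials $x_n^a\mu$ with $\mu\in S$.

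\begin{Proposition}\label{key}
Let $e\ge0$ and $D\ge2e+6m$. For $0\le\kappa\le A_D-A_e$ and $0\le\theta\le1$,
$$\gamma+\kappa\min\{\theta,\gamma_a\}\le(1+\kappa\theta)\,b_e .$$
\end{Proposition}

\begin{proof}
If $e=0$, then $b_e=1$ and the claim is clear. Let $e\ge1$. For $x,y\in[0,1]$ we have
\begin{equation}\label{elem}
x+\kappa\min\{x,y\}\le(1+\kappa y)\,\Phi_{1+\kappa}(x).
\end{equation}
For $x\le y$ this is immediate. For $x\ge y$ it holds because $(x+\kappa y)/(1+\kappa y)$ is nondecreasing in $y$.

\medskip
\noindent$\bullet$ Suppose $a\ge e+2$. Then $b_e$ is the density of $B_e$. Let $x$ be the density of $B_{e+1}$. Since $\kappa\le1/a\le1/e$, Lemma \ref{odds} gives $b_e\ge\Phi_{1+\kappa}(x)$.

Apply Lemma \ref{long} with $E=e+1$, first for $a'=a-1$ and then for $a'=a$. We get $\gamma\le x$ and $\gamma+A_D\gamma_a\le(1+A_D)x$. A convex combination of these is $\gamma+\kappa\gamma_a\le(1+\kappa)x$. Therefore
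$$\gamma+\kappa\min\{\theta,\gamma_a\}\le x+\kappa\min\{x,\theta\},$$
and \eqref{elem} gives the claim.

\medskip
\noindent$\bullet$ Suppose $a\le e+1$. We first check that $\kappa\le m/e$. If $a=e+1$, then $\kappa\le1/a$. If $a\le e$, then
$$aA_e\ge\frac{s_{e-a}}{s_e}=\prod_{k=1}^{m-1}\Bigl(1-\frac a{e+k}\Bigr)\ge1-\frac{a(m-1)}e,$$
so $\kappa\le1/a-A_e\le(m-1)/e$.

Put $y_i=\beta(i,\lceil(D-i-m)/2\rceil)$, so that $\gamma_i\le y_i$ by \eqref{gamma}. Let $i'$ be as in Lemma \ref{short}, and let $X=\beta(i',e-i'+m)$. Lemma \ref{odds}, applied to $\Omega_{i'}$, gives $\beta(i',e-i')\ge\Phi_{1+m/e}(X)$. Taking expectations,
\begin{equation}\label{surplus}
b_e\ge\EE\,\Phi_{1+\kappa}(X).
\end{equation}

In the coupling of Lemma \ref{short} we have $y_i\le X$. Let $\Psi$ be a nondecreasing function, and put $\bar\Psi=N_D^{-1}\sum_{i<a}s_{D-i}\Psi(y_i)$. The cases $a'=a-1$ and $a'=a$, with a convex combination as before, give
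$$\bar\Psi\le\EE\,\Psi(X),\qquad \bar\Psi+\kappa\Psi(y_a)\le(1+\kappa)\,\EE\,\Psi(X).$$
Let $y=\min\{\theta,y_a\}$. Use the first inequality for $\Psi(x)=\max\{x-y,0\}$ and the second for $\Psi(x)=\min\{x,y\}$, and add them. With \eqref{elem} and \eqref{surplus} we obtain
$$\gamma+\kappa y\le\EE\bigl(X+\kappa\min\{X,y\}\bigr)\le(1+\kappa y)\,b_e .$$
Since $\min\{\theta,\gamma_a\}\le y\le\theta$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dimension}]
If $B$ is empty, then $Y(U,B)=\{0\}$. So assume that $B$, and hence $U$, is nonempty. Discard all $d_\ell>D$. If none remain, then $h(U)=|U|$ and we are done. Otherwise $D\ge6(n-1)$.

Append $h(U)$ copies of $D$ to the list of degrees. This preserves the hypothesis and lowers $\chi$ by $h(U)$ on every nonempty segment. Since $|B_0|=1$, the required bound is unchanged. We may therefore assume $h(U)=0$. Put $e_\ell=D-d_\ell$, so that $D\ge2e_\ell+6(n-1)$.

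We use induction on $n$. For $n=1$ we have $\dim Y(U,B)\le1=|B_{e_1}|$. Let $n\ge2$, and write
$$U=\bigsqcup_{i<a}x_n^iM'_{D-i}\ \sqcup\ x_n^aU',$$
where $U'$ is a nonempty segment of $M'_{D-a}$. For $\phi\in Y(U,B)$, define $\phi'$ on $S_{D-a}$ by $\phi'(p)=\phi(x_n^ap)$. The functional $\phi$ vanishes on multiples of $x_n^{a+1}$. Hence $x_n^ap\in\Ann\phi$ if and only if the image of $p$ in $S=R/(x_n)$ lies in $\Ann\phi'$. By \eqref{revlex}, $B(\phi')=\Omega_a$. So $\phi'$ lies in $Y'=Y'(U',\Omega_a)$. If $a=0$, then $\phi'$ determines $\phi$ and we conclude by induction. Assume $a\ge1$.

By Lemma \ref{determined}, $\phi$ is determined by $\phi'$ together with its values on the monomials $x_n^i\mu$ with $i<a$ and $\lfloor\mu/2\rfloor\in\Omega_i$. Therefore $\dim Y(U,B)\le N_D\gamma+\dim Y'$. Put
$$z=\dim Y'-\sum_\ell|\Omega_a\cap M'_{e_\ell-a}| .$$
Since $|B_{e_\ell}|\ge N_{e_\ell}b_{e_\ell}+|\Omega_a\cap M'_{e_\ell-a}|$, it suffices to prove
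\begin{equation}\label{goal}
N_D\gamma+z\le\sum_\ell N_{e_\ell}b_{e_\ell}.
\end{equation}

We bound $z$ in two ways. Let
$$c=\chi'(M'_{D-a})=s_{D-a}-\sum_\ell s_{e_\ell-a}.$$
Induction gives $z\le h'(U')$. By Lemma \ref{total} we can write $h'(U')=\theta c$ with $0\le\theta\le1$, taking $\theta=0$ if $c\le0$.

Next, the proof of Lemma \ref{determined}, carried out in $S$ without the factor $x_n^i$, gives $\dim Y'\le s_{D-a}\gamma_a$. If $e_\ell\ge a$, then $\gamma_a\le\beta(a,e_\ell-a)$ by \eqref{gamma}, because $(D-a-m)/2\ge e_\ell-a$. Hence $z\le c\gamma_a$. For either sign of $c$ we conclude that
\begin{equation}\label{z}
z\le c\min\{\theta,\gamma_a\}.
\end{equation}

The maximum of $\chi$ over the segments of $U$ that contain all $x_n^iM'_{D-i}$ with $i<a$ is $N_D-\sum_\ell N_{e_\ell}+\theta c$. This is at most $h(U)=0$. Equivalently, the numbers
$$t_\ell=\frac{N_{e_\ell}+\theta s_{e_\ell-a}}{N_D+\theta s_{D-a}}$$
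satisfy $\sum_\ell t_\ell\ge1$. Set $\kappa_\ell=(A_D-A_{e_\ell})/(1+\theta A_{e_\ell})$, so that $0\le\kappa_\ell\le A_D-A_{e_\ell}$. Direct substitution gives
$$t_\ell N_D(1+\theta\kappa_\ell)=N_{e_\ell},\qquad t_\ell N_D\kappa_\ell=t_\ell s_{D-a}-s_{e_\ell-a}.$$
Apply Proposition \ref{key} with $e=e_\ell$ and $\kappa=\kappa_\ell$, multiply by $t_\ell N_D$, and sum over $\ell$:
\begin{align*}
\sum_\ell N_{e_\ell}b_{e_\ell}&\ge\sum_\ell t_\ell N_D\gamma+\sum_\ell(t_\ell s_{D-a}-s_{e_\ell-a})\min\{\theta,\gamma_a\}\\
&\ge N_D\gamma+c\min\{\theta,\gamma_a\}.
\end{align*}
Together with \eqref{z}, this proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
For $f=(f_1,\dots,f_r)$ in $C=\prod_\ell R_{d_\ell}$, let $W_U(f)$ be the space of functionals on $R_D$ that vanish on $(f_1,\dots,f_r)_D$ and on $M_D\setminus U$. Every monomial of $M_D\setminus U$ is smaller than every monomial of $U$. So $\dim W_U(f)$ is the number of standard monomials of $(f_1,\dots,f_r)$ in $U$.

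Let $V\subseteq U$ be a segment. For a functional supported on $V$, the equation $\phi(\nu f_\ell)=0$ is automatic unless $x_1^{d_\ell}\nu\in V$. Thus $\dim W_U(f)\ge\chi(V)$, and so $\dim W_U(f)\ge h(U)$ for every $f$.

For the reverse inequality, consider
$$Z=\{(\phi,f):0\ne\phi\in W_U(f)\}.$$
Over $\phi\in Y(U,B)$, the fibre of $Z$ is the linear space $\prod_\ell(\Ann\phi)_{d_\ell}$. By \eqref{symm}, its codimension in $C$ is $\sum_\ell|B_{D-d_\ell}|$. Only finitely many $B$ occur, so Proposition \ref{dimension} gives $\dim Z\le\dim C+h(U)$. Hence $\dim W_U(f)\le h(U)$ on a dense open subset of $C$.

The last inequality is the non-vanishing of some minor of a matrix whose entries are zero or coefficients of the $f_\ell$. This minor is a nonzero polynomial over the prime field, so it does not vanish for generic forms.
\end{proof}

\section{Application to the conjectures of Moreno-Soc\'{\i}as, Pardue and Fr\"oberg}

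When there are few forms, the later variables contribute no new generators in low degree. This makes the range independent of $n$.

\begin{Theorem}\label{low}
Let $I$ be generic of type $(n;d_1,\dots,d_r)$. Put $d=\min d_\ell$, $k=\min\{n-1,\lceil\log_2r\rceil\}$ and $D_0=2d-6k$. In degrees at most $D_0$, the standard monomials of $I$ are the admissible monomials, and every minimal generator of $\initial(I)$ satisfies Conjecture \ref{MS}.
\end{Theorem}

\begin{proof}
The second assertion follows from the first by Proposition \ref{structure}(3). If $k=n-1$, the first is Theorem \ref{count}. So let $k=\lceil\log_2r\rceil$. We prove, by induction on $n\ge k+1$, the first assertion together with the inequality $\chi(M_D)\ge0$ for all $D\le D_0$.

For $n=k+1$, Theorem \ref{count} applies. The inequality is clear for $D<d$. For $d\le D\le D_0$, put $e=D-d$. Then $D\ge2e+k$, so
$$\frac{|M_D|}{|M_e|}=\prod_{i=1}^k\frac{D+i}{e+i}\ge2^k\ge r,$$
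and $\chi(M_D)\ge0$.

Now let $n>k+1$ and $D\le D_0$. The image $I'$ of $I$ in $S$ is generic, and $\initial(I')\subseteq\initial(I)$ by \eqref{revlex}. By induction and Proposition \ref{structure}(1),(2), the admissible monomials of degree $D$ are the $x_n^i\nu$ with $\nu$ standard for $I'$. Their number is $\sum_i\chi'(M'_{D-i})=\chi(M_D)$, which is therefore nonnegative. All other monomials of degree $D$ lie in $\initial(I)$. Since $\dim(R/I)_D\ge\chi(M_D)$, every admissible monomial is standard.
\end{proof}

\begin{Corollary}\label{cor}
For $r=n$, Pardue's statement holds for all minimal generators of degree at most $2d-6\lceil\log_2n\rceil$. For every type, Conjecture \ref{Fr} holds in degrees at most $D_0$.
\end{Corollary}

\begin{proof}
The first claim is a special case of Theorem \ref{low}. The second is trivial if $n=1$ or $r=1$. Otherwise $D_0<2d$, so for $D\le D_0$ the coefficient of $z^D$ in $\prod_\ell(1-z^{d_\ell})/(1-z)^n$ is $\chi(M_D)$. By Lemma \ref{total}, $\dim(R/I)_D=\max\{0,\chi(M_D)\}$. Once $(R/I)_D$ vanishes, so do all later components.
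\end{proof}

\begin{Theorem}\label{full}
Let $I$ be generic of type $(n;d_1,\dots,d_r)$ with $n\ge2$. Put $m=n-1$ and $d=\min d_\ell$, and let $r_0$ be the number of forms of degree $d$. Conjectures \ref{MS} and \ref{Fr} hold for $I$ in each of the following cases.
\begin{enumerate}
\item $\sum_\ell|M_{D-d_\ell}|\ge|M_D|$ for $D=2d-6m$, and $D\ge d$.
\item $r_0\ge\binom{7m}{m}$.
\item $r_0\ge2^n$ and $d\ge11m^2$.
\item $r_0>2^{n-1}$ and $d$ is sufficiently large in terms of $n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
In case (1), Theorem \ref{count} and Lemma \ref{total} give $I_D=R_D$. So all minimal generators of $\initial(I)$ have degree at most $D\le D_0$, and Theorem \ref{low} and Corollary \ref{cor} apply.

In case (2) with $d\le6m$, we have $r_0\ge|M_d|$. Then $I=(x_1,\dots,x_n)^d$ and both conjectures hold.

In the remaining cases put $e=d-6m>0$. Condition (1) holds as soon as $r_0$ is at least
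$$\rho=\frac{|M_{2e+6m}|}{|M_e|}=\prod_{i=1}^m\frac{2e+6m+i}{e+i}.$$
The $i$th factor is at most $(6m+i)/i$, so $\rho\le\binom{7m}m$. This gives (2). We also have $\rho\le2^m(1+3m/e)^m$. This bound tends to $2^m$ as $e\to\infty$, which gives (4). In case (3) we have $e\ge5m^2$, so $\rho\le2^m\exp(3/5)<2^n$.
\end{proof}

\begin{Example}
Let $n=4$ and $d=40$. Then $D=62$, $|M_{62}|=43680$ and $|M_{22}|=2300$. So Theorem \ref{full}(1) applies to $19$ generic forms of degree $40$, together with any further generic forms of degrees at least $40$. The ratio $\rho$ decreases with $e$, so the same is true for every $d\ge40$.
\end{Example}

\begin{Remark}\label{limit}
Let $d_1\le d_2\le\dots\le d_r$ and $2\le r<n$. The Koszul relation between $f_1$ and $f_2$ gives $\dim(R/I)_D>\max\{0,\chi(M_D)\}$ for $D=d_1+d_2$. So the rule \eqref{rule} fails there, and for forms of equal degree the bound in Theorem \ref{low} cannot be raised beyond $2d-1$. We have not removed the term $6k$. Nor does our argument reach the higher degrees, which would be needed for Conjecture \ref{MS} for all complete intersections, or for Conjecture \ref{Fr} with $r=n+2$.
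\end{Remark}

\end{document}
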